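\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\kf}{\mathsf{k}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hR}{\mathfrak{h}^*_{\mathbb{R}}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\alc}{\mathfrak{a}}
\newcommand{\Hyp}{\mathfrak{H}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\JV}{{}_J\mathcal{V}}
\newcommand{\JH}{{}_J\mathcal{H}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\OCat}{\mathsf{O}}
\newcommand{\Rq}{\mathsf{C}}
\newcommand{\Lat}{\mathsf{L}}
\newcommand{\Wh}{\mathsf{Wh}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\SBim}{\operatorname{SBim}}
\newcommand{\SMod}{\operatorname{SMod}}
\newcommand{\Sing}{\operatorname{Sing}}
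\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\title[Quantum category O over the integers]
{Quantum category O and the affine Hecke category over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We identify the category $\mathcal{O}$ of the mixed quantum group with the heart
of the stabilized t-structure on a homotopy category of multiplicative affine
Soergel bimodules. The equivalence is defined over $\Z[v^{\pm1}]$ and over the
whole torus of highest weights. It has a version for every block, over any field
and at a root of unity of any order. Losev had treated integral blocks at odd
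roots of unity over $\C$. In zero or very good characteristic, the multiplicative
bimodules can be replaced with the additive ones of Soergel and Abe. We show that
for $\mathfrak{sp}_6$ in characteristic $2$ they cannot.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{The mixed quantum group at roots of unity}
Gaitsgory's mixed quantum group \cite{G} has divided powers in its positive part
and none in its negative part. Losev \cite{Lo} described its category $\OCat$
under three hypotheses: the highest weights are integral, the quantum parameter
is a root of unity of odd order (prime to $3$ in type $G_2$), and the base field
is $\C$. Each block is then the heart of the \emph{stabilized}, or \emph{new},
t-structure on a singular affine Hecke category. In \cite[Section 1.6.1]{Lo} he
predicted analogs for
\begin{itemize}
\item[(a)] non-integral weights,
\item[(b)] roots of unity of even order,
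\item[(c)] fields of positive characteristic, where he suggested using Abe's
version of Soergel bimodules.
\end{itemize}

We remove the three hypotheses simultaneously. We also prove a single equivalence
over the integers that specializes to all values of the parameters. For this, the
Cartan subalgebra in the definition of Soergel bimodules is replaced with a torus.
The suggestion in (c) turns out to be correct in very good characteristic and
false in general.

\subsection{Quantum category $\OCat$}
Let $\g$ be a semisimple Lie algebra with positive roots $\Phi_+$, simple roots
$\alpha_1,\ldots,\alpha_r$, Weyl group $W$, and weight and root lattices
$\Lambda\supset\Lambda_0$. Let $\rho$ be the half-sum of the positive roots. Short
roots have square length $2$, and we put $d_\beta=(\beta,\beta)/2$,
$d_i=d_{\alpha_i}$ and $A=\Z[v^{\pm1}]$.

Let $\mathbf{U}$ be the quantum group over $\Q(v)$ with generators
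$E_i,F_i,K_\beta$ ($\beta\in\Lambda_0$), in the conventions of \cite{J}. Let $U^+$
be the $A$-algebra generated by the divided powers $E_i^{(n)}$. Let
$U^-\subset\mathbf{U}^-$ be the dual lattice for the pairing of \cite[6.12]{J}.
The \emph{mixed form} and its \emph{even part} (compare \cite{LTV}) are the
subalgebras
$$U^{mix}=U^-\cdot A[K_\beta]\cdot U^+,\qquad
U^{ev}=\Nc\cdot A[K_{2\beta}]\cdot U^+,$$
where $\Nc=\bigoplus_\nu U^-_{-\nu}K_\nu$. Once $v^{2k}-1$ is inverted for
$1\leqslant k\leqslant\max d_i$, the algebra $U^-$ is generated by the $F_i$, as
in \cite{Lo}. The definition by duality makes sense for every value of $v$.

Let $R=A[x^\nu\mid\nu\in\Lambda]$ be the group algebra of $\Lambda$. For a
Noetherian $R$-algebra $S$, the category $\OCat_S$ consists of the finitely
generated $\Lambda_0$-graded $U^{ev}\otimes_AS$-modules $M$ whose weights are
bounded above and such that
$$K_{2\beta}\text{ acts on }M_\lambda\text{ by }v^{2(\lambda-\rho,\beta)}x^\beta.$$
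It contains the Verma modules $\Delta_S(\lambda)$, $\lambda\in\Lambda_0$.
Restriction to $U^{ev}$ identifies the category $\OCat^\zeta_\epsilon$ of
\cite{Lo} with $\OCat_\C$, where $v\mapsto\epsilon$ and
$x^\nu\mapsto\zeta(2\nu)\epsilon^{(2\rho,\nu)}$. The integral case is $\zeta=1$.

\subsection{Main results}\label{SS_main}
The group $W^a=W\ltimes\Lambda_0$ acts on $\hR=\mathbb{R}\otimes\Lambda$. It is
generated by the reflections $s_H$ in the hyperplanes
$$H=H_{\beta,n}=\{\xi\mid\langle\xi,\beta^\vee\rangle=n\},\qquad
\beta\in\Phi_+,\ n\in\Z.$$
Identify the monomial $x^\nu v^k$ with the affine function
$\xi\mapsto k-2(\nu,\xi)$. Then $W^a$ acts on $R$, with $w(x^\nu)=x^{w\nu}$ and
$t_\lambda(x^\nu)=v^{2(\lambda,\nu)}x^\nu$. The \emph{label} of $H=H_{\beta,n}$ is
$$c_H=x^\beta v^{2nd_\beta}-1.$$

We work over a ring $S$ of one of the following two kinds.
\begin{itemize}
\item[(U)] The universal case: $S=R$.
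\item[(B)] The case of blocks: $\kf$ is any field, $\epsilon\in\kf^\times$ is any
root of unity, and $\chi:\Lambda\to\kf^\times$ is any homomorphism. The ring $S$
is the completion of $\kf\otimes_\Z R$ at the point $v=\epsilon$,
$x^\nu=\chi(\nu)$.
\end{itemize}
Let $\Hyp$ be the set of hyperplanes whose labels are not invertible in $S$, and
let $\WW$ be the group generated by the reflections in them. It acts faithfully on
$S$ and preserves $\Hyp$. In case (U) we have $\WW=W^a$. In case (B), the set of
$n$ with $H_{\beta,n}\in\Hyp$ is either empty or a coset of $\ell_\beta\Z$, where
$\ell_\beta$ is the order of $\epsilon^{2d_\beta}$. So $\WW$ is again an affine
Weyl group. Let $\Lat$ be its lattice of translations, and let $\Phi'_+$ be the
set of roots $\beta$ that occur in $\Hyp$. Dominance of $\mu\in\Lat$ always refers
to $\Phi'_+$.

Fix an alcove $\alc$ of $\Hyp$; its walls define the simple reflections. We use
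the right action $\xi\cdot y=y^{-1}(\xi)$. Let $\Xi\subset\Lambda_0$ be a
$\WW$-orbit, $\lambda^\circ$ its point in the closure of $\alc$, and $W_J$ the
stabilizer of $\lambda^\circ$. Thus $\Xi=W_J\backslash\WW$. In case (U) there is
one orbit, and we can arrange that $\lambda^\circ=0$ and $W_J=W$. Write
$\OCat_S^\Xi$ for the Serre span of the $\Delta_S(\xi)$, $\xi\in\Xi$.

Let $\SBim$ be the Karoubian additive monoidal category generated by the bimodules
$B_s=S\otimes_{S^s}S$ for simple $s$. Let $\pi_J$ denote restriction of the left
action to $S^{W_J}$, and let ${}_J\SBim$ consist of the direct summands of the
objects $\pi_J(B)$. Our Hecke category is $\JH=K^b({}_J\SBim)$.

For a reduced word $y=s_1\cdots s_k$, let $\Rq_y$ be the Rouquier complex, that
is, the tensor product of the complexes $B_{s_j}\to S$ placed in degrees $0,1$.
For dominant $\mu,\mu'\in\Lat$ put
$J_{\mu-\mu'}=\Rq_{t_{-\mu}}^{-1}\otimes\Rq_{t_{-\mu'}}$. As in \cite{Lo}, set
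$$\Delta^-(\lambda^\circ\cdot y)=\pi_J(\Rq_y),\qquad
\Delta^{st}(\xi)=\Delta^-(\xi+\mu)\otimes J_\mu,$$
where $\mu\in\Lat$ is sufficiently dominant. We check in Section \ref{S_Hecke}
that these objects are well defined. The non-positive part $\JH^{\leqslant0}$ of
the perverse t-structure is the closure of the $\Delta^-(\xi)$ under extensions,
direct summands and the shift $[1]$. Put
$$\JH^{st,\leqslant0}=\{X\in\JH\mid X\otimes J_\mu\in\JH^{\leqslant0}
\text{ for all }\mu\in\Lat\}.$$

\begin{Thm}\label{Thm_main}
In both cases {\rm(U)} and {\rm(B)}, we have $\OCat_S=\bigoplus_\Xi\OCat^\Xi_S$,
and the following statements hold for every $\Xi$.
\begin{enumerate}
\item There is an $S$-linear triangulated equivalence
$\JH\xrightarrow{\sim}D^b(\OCat^\Xi_S)$ that takes $\Delta^{st}(\xi)$ to
$\Delta_S(\xi)$.
\item It takes $\JH^{st,\leqslant0}$ onto $D^{b,\leqslant0}(\OCat^\Xi_S)$. Hence
$\JH^{st,\leqslant0}$ is the non-positive part of a bounded t-structure, whose
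heart ${}_J\OCat_S^{st}$ is equivalent to $\OCat^\Xi_S$.
\item Let $S'$ be a regular Noetherian $S$-algebra of finite Krull dimension, for
instance a field. Let ${}_J\SBim_{S'}$ be obtained from ${}_J\SBim$ by tensoring
the morphisms with $S'$ and adding direct summands. Then
$K^b({}_J\SBim_{S'})\xrightarrow{\sim}D^b(\OCat^\Xi_{S'})$, with
$\Delta^{st}(\xi)\mapsto\Delta_{S'}(\xi)$.
\end{enumerate}
\end{Thm}

In case (B), let ${}_J\OCat^{st}$ be the category of objects of
${}_J\OCat^{st}_S$ killed by the maximal ideal of $S$.

\begin{Cor}\label{Cor_blocks}
For all $\kf,\epsilon,\chi$ and $\Xi$ there is an equivalence
$\OCat^\Xi_\kf\cong{}_J\OCat^{st}$ that matches the Verma modules with the
specializations of the $\Delta^{st}(\xi)$.
\end{Cor}

Suppose that $\operatorname{char}\kf=0$. Divide each monomial by its value at the
closed point and take the logarithm. This identifies $S$, equivariantly for $\WW$,
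with the completed symmetric algebra of the space of affine functions. So
${}_J\SBim$ consists of ordinary singular Soergel bimodules for $\WW$. We recover
\cite[Theorems 1.3.1 and 6.1.1]{Lo} and obtain (a) and (b). For example, in the
integral case $\WW=W\ltimes\sum_\beta\Z\ell_\beta\beta$, with $W$ acting by the
dot action. If $\g$ is simple and $\max d_i$ divides the order of $\epsilon^2$,
the vectors $\ell_\beta\beta$ form the dual root system, as anticipated in
\cite{Lo}.

We turn to (c). A realization $\mathsf{V}$ of $\WW$ over $\kf$ gives Abe's
category of singular Soergel bimodules \cite{A1,A2}. We write
${}_J\SMod(\mathsf{V})$ for the corresponding ungraded category of Soergel
modules; see Section \ref{SS_additive}. The basic example is
$\mathsf{V}=\kf\otimes\Lambda$, on which $\WW$ acts through linear parts.

\begin{Thm}\label{Thm_additive}
Consider case {\rm(B)}.
\begin{enumerate}
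\item If $\operatorname{char}\kf$ is zero or very good for $\g$, then there is a
triangulated equivalence
$K^b({}_J\SMod(\kf\otimes\Lambda))\xrightarrow{\sim}D^b(\OCat^\Xi_\kf)$ that takes
each $\Delta^{st}(\xi)$ to $\Delta_\kf(\xi)$.
\item Let $\g=\mathfrak{sp}_6$ and $\operatorname{char}\kf=2$, and let $\epsilon$
have odd order at least $5$. Then there is an integral block that admits no such
equivalence with $K^b({}_J\SMod(\mathsf{V}))$. Here $\mathsf{V}$ is any
realization whose Cartan matrix restricts, on $W$, to the reduction of the Cartan
matrix of type $B_3$ or $C_3$.
\end{enumerate}
\end{Thm}

\subsection{Description of approach}
We keep the outline of \cite{Lo}: deform the category, apply Whittaker
coinvariants to standardly filtered modules, and recognize the image in
codimension one. We describe that image as a category of modules with flags over
the structure algebra of a moment graph, following Fiebig \cite{F1,F2}. Two parts
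of the proof need new arguments.

The first is the stabilized t-structure. In \cite{Lo} it is constructed from the
coherent realization of the Hecke category and results of Bezrukavnikov and Lin
\cite{BL}, and \cite[Section 1.4]{Lo} asks for a direct construction. We give one
in Section \ref{S_Hecke}. The moment graph has two orientations, and Soergel
bimodules have flags for both. They are injective for the Bruhat orientation. By
translating far into the dominant chamber we deduce that they have no higher
extensions for the other orientation.

The second is the faithfulness of Whittaker coinvariants on Verma modules. The
proof in \cite{Lo} uses the Frobenius center and the Azumaya locus. In Section
\ref{SS_singular} we prove it with arbitrary coefficients, by reducing to finite
fields and then lowering the height of a singular vector by calculations in rank
one.

\subsection{Related work}
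Situ \cite{Si1,Si2} gave coherent descriptions of the most singular and the
principal blocks over $\C$, with restrictions on the order of $\epsilon$. Chen and
Fu \cite{CF} proved Gaitsgory's conjectural equivalence with representations of
the affine Lie algebra. They work in characteristic zero and allow even orders,
but impose inequalities on the order; see \cite[Section 1.5]{Lo}. Losev,
Tsymbaliuk and Vu \cite{LTV} developed the structure theory of even parts of
quantum groups. Vu \cite{Vu} related quantum Harish-Chandra bimodules to affine
Soergel bimodules over $\C$ at odd roots of unity, and listed even orders and
positive characteristic as further directions.

Soergel bimodules over a torus were introduced by Eberhardt \cite{E} as K-theory
Soergel bimodules. The Kac-Moody and singular versions are due to Eberhardt and
Eteve \cite{EE1,EE2}. Moment graphs with the generic order on alcoves were studied
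by Lanini \cite{La}, Fiebig and Lanini \cite{FL}, and Abe \cite{A3}. We prove the
facts that we need about these objects. The Whittaker character is essentially
Sevostyanov's \cite{Se}. The use of formal powers of $F_i$ goes back to
\cite{MFF,M}.

\section{Lattices with flags}\label{S_lattices}
Let $S$ be as in (U) or (B), and let $\F$ be its fraction field.

\subsection{The moment graph}
\subsubsection{Labels}
We use three properties of the labels.
\begin{itemize}
\item[(L1)] They are nonzero in $S$, and a height one prime of $S$ contains at
most one of them. Indeed, the exponents $(\beta,2nd_\beta)$ are pairwise linearly
independent. So two labels cut out a subset of codimension $2$ in $\Spec R$ and in
$\Spec(\kf\otimes R)$, and completion is flat.
\item[(L2)] For $y\in W^a$, the element $y(c_H)$ is a unit multiple of $c_{y(H)}$.
\item[(L3)] Let $s=s_H$ with $H=H_{\beta,n}\in\Hyp$. Then
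$s(x^\nu)=x^\nu(1+c_H)^{-\langle\nu,\beta^\vee\rangle}$, so $c_H$ divides
$a-s(a)$ for all $a\in S$. Take $\delta=x^\nu$ with
$\langle\nu,\beta^\vee\rangle=1$. Then $\delta-s(\delta)$ is a unit multiple of
$c_H$, and so $S=S^s\oplus S^s\delta$.
\end{itemize}

\subsubsection{Two orientations}
In this section $\Xi$ is any $\WW$-stable subset of $\hR$. For $H\in\Hyp$ and
$\xi\in\Xi\setminus H$, join $\xi$ and $s_H\xi$ by an edge with label $c_H$. We
orient the edges in two ways.
\begin{itemize}
\item For the orientation ``$-$'' (the Bruhat one), the smaller end is the one on
the same side of $H$ as $\alc$.
\item For the orientation ``$st$'', the smaller end is the one on the negative
side of $H=H_{\beta,n}$, where $\langle\xi,\beta^\vee\rangle<n$.
\end{itemize}
The symbol $?$ stands for either orientation. A \emph{$?$-order} on a finite
subset of $\Xi$ is a total order that increases along the edges. Such orders
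exist: use the distance to a point of $\alc$ for the first orientation, and the
height for the second.

Call $\xi$ \emph{deep} if $\langle\xi-a,\beta^\vee\rangle>0$ for all $a\in\alc$
and $\beta\in\Phi'_+$. The two orientations agree on an edge with deep ends. Every
finite set becomes deep after adding a sufficiently dominant $\mu\in\Lat$.

\subsection{Exact categories}
\subsubsection{Lattices}
A \emph{lattice} is a finitely generated projective right $S$-module $M$ together
with a decomposition $M\otimes_S\F=\bigoplus_{\xi\in\Xi}M_\F^\xi$. Morphisms
respect the decomposition. The \emph{support} is the set of $\xi$ with
$M^\xi_\F\neq0$. We write $S[\xi]$ for $S$ placed at $\xi$.

For finite $\Omega\subset\Xi$, let $\Zc(\Omega)\subset S^\Omega$ be the algebra of
tuples $u$ such that $u_\xi\equiv u_{s_H\xi}\bmod c_H$ for all edges inside
$\Omega$. Let $\p$ be a height one prime, and call an edge a \emph{$\p$-edge} if
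its label is in $\p$. By (L1) the $\p$-edges are disjoint. So $\Zc(\Omega)_\p$ is
a product, with one factor $\{(a,b)\in S_\p^2\mid a\equiv b\bmod c_H\}$ for each
$\p$-edge and one factor $S_\p$ for each remaining vertex.

A lattice $M$ supported in $\Omega$ is \emph{admissible} if it is stable under
$\Zc(\Omega)$. Since $M=\bigcap_\p M_\p$, this can be checked at height one
primes. For $\Omega\subset\Omega'$ the map $\Zc(\Omega')_\p\to\Zc(\Omega)_\p$ is
onto, so admissibility does not depend on $\Omega$.

\subsubsection{Flags}
Given a total order on $\Omega$, put
$M_{\geqslant\xi}=M\cap\bigoplus_{\xi'\geqslant\xi}M_\F^{\xi'}$ and define
$M_{>\xi}$ similarly. The quotient
$M_{[\xi]}=M_{\geqslant\xi}/M_{>\xi}\subset M_\F^\xi$ is the \emph{layer} at
$\xi$.

\begin{Lem}\label{Lem_order}
If the layers of an admissible lattice are projective for one $?$-order, then it
has the same layers for every $?$-order.
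\end{Lem}
\begin{proof}
Two $?$-orders are connected by transpositions of consecutive elements $\xi,\xi'$
that are not joined by an edge. The subquotient with support in $\{\xi,\xi'\}$ is
projective and stable under $\Zc(\Omega)$. Hence it is stable under
$\Zc(\{\xi,\xi'\})=S\times S$, and it is the direct sum of its two layers. So the
transposition changes no layer.
\end{proof}

\begin{defi}
Let $\V^?(\Xi)$ be the category of admissible lattices whose layers for
$?$-orders are projective. A complex $0\to M'\to M\to M''\to0$ in $\V^?(\Xi)$ is a
\emph{conflation} if it is exact on all layers. The map $M'\to M$ is then an
\emph{inflation}.
\end{defi}

\begin{Lem}\label{Lem_exact}
The category $\V^?(\Xi)$ is a Karoubian exact category. A morphism is an inflation
if and only if it is split injective on all layers.
\end{Lem}
\begin{proof}
It is enough to consider the objects supported in a finite set $\Omega$ with a
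$?$-order. These are the same as $\Omega$-filtered $\Zc(\Omega)$-modules whose
layer at each $\xi$ is a finitely generated projective $S$-module on which $u$
acts by $u_\xi$. Since $\Zc(\Omega)\otimes\F=\F^\Omega$, this class is closed
under extensions and summands in the abelian category of $\Omega$-indexed chains
of $\Zc(\Omega)$-modules. It contains the cokernel of any morphism that is split
injective on layers.
\end{proof}

It follows that a morphism of bounded complexes over $\V^?(\Xi)$ is a
quasi-isomorphism if and only if it is one on every layer. For lattices with deep
support, the two categories coincide, together with their layers and conflations.

\section{Stabilized t-structure on the affine Hecke category}\label{S_Hecke}
\subsection{Statement}
\subsubsection{Bimodules as lattices}
Now $\Xi$ is the orbit of a point $\lambda^\circ$ in the closure of $\alc$, not
necessarily in $\Lambda_0$, and we write $\JV^?=\V^?(\Xi)$. For a point of $\alc$
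itself we identify the orbit with $\WW$ and drop $J$.

Let $S_y$ be the bimodule $S$ with the left action twisted by $y^{-1}$. Every
$B\in\SBim$ becomes a direct sum of bimodules $S_y\otimes_S\F$ over $\F$, so it is
a lattice. Conversely, $S^{W_J}$ acts on an admissible lattice from the left: the
element $a$ acts on the component at $\lambda^\circ\cdot y$ by $y^{-1}(a)$. By
(L3) these tuples lie in $\Zc(\Omega)$. By Galois theory, different points of
$\Xi$ give different homomorphisms $S^{W_J}\to\F$. So lattice maps are the same as
bimodule maps.

In these terms $\pi_J$ is the regrading along $y\mapsto\lambda^\circ\cdot y$. In a
tensor product, $M^\xi_\F\otimes N_\F^y$ has degree $\xi\cdot y$. We abbreviate
$M(\mu)=M\otimes_SS_{t_{-\mu}}$ for $\mu\in\Lat$. This functor translates supports
by $\mu$. By (L2), it is an exact autoequivalence of $\JV^{st}$.

\subsubsection{Main result}
\begin{Thm}\label{Thm_Hecke}
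We have ${}_J\SBim\subset\JV^{st}$. The induced functor
$\Psi:\JH\to D^b(\JV^{st})$ has the following properties.
\begin{enumerate}
\item It is an equivalence, and $\Psi(\Delta^{st}(\xi))\cong S[\xi]$.
\item An object $X$ lies in $\JH^{st,\leqslant0}$ if and only if the layers of
$\Psi(X)$ have no cohomology in positive degrees.
\end{enumerate}
\end{Thm}

\subsection{Soergel bimodules and flags}
\subsubsection{Exactness of tensor products}
Let $s$ be a simple reflection and let $\delta$ be as in (L3). The trace
$\partial(a)=(a-sa)/(\delta-s\delta)$ makes $S$ a Frobenius extension of $S^s$.
Hence the functor $\bullet\otimes_SB_s$ on lattices is self-adjoint.

\begin{Prop}\label{Prop_action}
Let $B\in{}_J\SBim$.
\begin{enumerate}
\item The functor $\bullet\otimes_SB_s$ is an exact endofunctor of $\JV^-$.
\item For both orientations, $B\otimes_S\bullet$ is an exact functor
$\V^?\to\JV^?$. In particular, $B\in\JV^?$.
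\item The object $B$ is injective in $\JV^-$. Hence the functor
$\JH\to D^b(\JV^-)$ is fully faithful.
\end{enumerate}
\end{Prop}
\begin{proof}
The first two steps adapt the treatment of translation functors in \cite{F2}.

{\it Step 1}. We show that $M\otimes_SB_s=M\otimes_{S^s}S$ is admissible if $M$
is. Choose $\Omega$ to be $s$-stable. By (L2), the formula
$\bar u_\xi=s(u_{s\xi})$ defines an involution of $\Zc(\Omega)$. For
$u\in\Zc(\Omega)$ put $u'=(u-\bar u)/(\delta-s\delta)$. By (L3) this is an
invariant tuple with entries in $S$. It satisfies the congruences for the wall of
$s$ because it is invariant, and the other congruences by (L1). Hence
$u=u''+u'\delta$ with invariant $u',u''\in\Zc(\Omega)$. An invariant element acts
on $M\otimes_{S^s}\F$ through the first factor, and $\delta$ acts through the
second. Both preserve $M\otimes_{S^s}S$.

{\it Step 2}. Order $\Omega$ by the distance to a generic point of the face of
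$\alc$ fixed by $s$. This distance increases strictly along all edges other than
those of the form $\{\xi,s\xi\}$. So there is a Bruhat order in which every pair
$\{\xi,s\xi\}$ is consecutive. Since $B_s$ is free on the left, tensoring with it
commutes with taking the subquotients attached to these pairs. Thus we may assume
that $M$ is supported on $\{\xi,s\xi\}$.

If $\xi=s\xi$, then $M\otimes_{S^s}S$ has one layer, which is projective and exact
in $M$. Otherwise, let $M'$ be $M$ with $a\in S$ acting by
$(a,s(a))\in\Zc(\{\xi,s\xi\})$. It is an extension of projective $S$-modules, so
it is projective, and it is exact in $M$. As $M=M'$ over $S^s$, we get an
isomorphism of lattices $M\otimes_SB_s\cong M'\otimes_S(S[\xi]\otimes_SB_s)$. Both
layers of $S[\xi]\otimes_SB_s$ are free of rank one on either side. This proves
(1).

{\it Step 3}. Exchanging the left and right actions and inverting the degrees is
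an exact autoequivalence of $\V^-$. Indeed, inversion preserves the Bruhat
orientation on $\WW$. Moreover, by (L2) and (L3), sending $u$ to the tuple with
entry $y(u_y)$ at $y^{-1}$ identifies $\Zc(\Omega)$ with $\Zc(\Omega^{-1})$. So
(1) implies that $B_s\otimes_S\bullet$ is an exact endofunctor of $\V^-$.

The functor $\pi_J$ preserves admissibility, because an edge of $\WW$ maps either
to a vertex or to an edge with the same label. Order the elements $y\in\WW$ first
by a Bruhat order on the points $\lambda^\circ\cdot y$, and then by length. This
is a Bruhat order in which the fibers are intervals. So the layers of $\pi_J(M)$
are filtered by layers of $M$, and $\pi_J:\V^-\to\JV^-$ is exact. Taking
compositions and summands, we get (2) for the Bruhat orientation.

The functor $B\otimes_S\bullet$ commutes with $M\mapsto M(\mu)$. For sufficiently
dominant $\mu$, all supports involved become deep. So (2) also holds for the
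orientation $st$.

{\it Step 4}. The point $\lambda^\circ$ is minimal for the Bruhat orientation.
Hence $\Hom(M,S[\lambda^\circ])=\Hom_S(M_{[\lambda^\circ]},S)$ is exact in
$M\in\JV^-$, and $S[\lambda^\circ]=\pi_J(S)$ is injective. The exact self-adjoint
functors $\bullet\otimes_SB_s$ preserve injectivity. This proves (3).
\end{proof}

\subsubsection{Rouquier complexes}
The complex $\Rq_s$ is invertible in $K^b(\SBim)$, with inverse $S\to B_s$ in
degrees $-1,0$. The usual argument \cite{R} applies. In the product of the two
complexes, the first differential is split by $1\otimes\partial\otimes1$, and the
last has the section $a\otimes b\mapsto a\otimes1\otimes b$. The remaining
cohomology is $S_s\otimes S_s=S$. By Proposition \ref{Prop_action}(1), each
$\bullet\otimes\Rq_y$ is therefore an autoequivalence of $D^b(\JV^-)$.

Call $y\in\WW$ \emph{positive} if $\alc$ lies on the negative side of every
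hyperplane of $\Hyp$ that separates $\alc$ from $y^{-1}\alc$. For example, $y$ is
positive if $\lambda^\circ\cdot y$ is deep, or if $y=t_{-\mu}$ with $\mu$
dominant. For positive $y$ and dominant $\mu$ we have
\begin{equation}\label{eq_length}
\ell(yt_{-\mu})=\ell(y)+\ell(t_{-\mu}).
\end{equation}
Indeed, no hyperplane separates $y^{-1}\alc$ from both $\alc$ and
$y^{-1}\alc+\mu$, and the number of hyperplanes between an alcove and its
translate by $\mu$ does not depend on the alcove.

\begin{Lem}\label{Lem_Rouquier}
For any reduced word of $y$, the natural map $S_y\to\Rq_y$ is a quasi-isomorphism
over $\V^-$. If $y$ is positive, it is also one over $\V^{st}$.
\end{Lem}
\begin{proof}
Let $s$ be the first letter, and write $y=sy'$. The elements $y'$ and $y$ are
joined by an edge whose hyperplane separates $\alc$ from $y^{-1}\alc$. So $y'$ is
the smaller end for the Bruhat orientation. If $y$ is positive, then $y'$ is
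positive and is also the smaller end for the orientation $st$. Thus
$0\to S_y\to B_s\otimes S_{y'}\to S_{y'}\to0$ is a conflation, which means that
$S_y\to\Rq_s\otimes S_{y'}$ is a quasi-isomorphism. So is
$\Rq_s\otimes S_{y'}\to\Rq_s\otimes\Rq_{y'}$, by induction and Proposition
\ref{Prop_action}(2).
\end{proof}

Now apply Proposition \ref{Prop_action}(3). We see that $\Rq_y\in K^b(\SBim)$ does
not depend on the reduced word, up to isomorphism. By \eqref{eq_length}, the
$J_\mu$ are well defined and $J_\mu\otimes J_{\mu'}\cong J_{\mu+\mu'}$. Likewise
$\Delta^-(\xi)$ depends only on $\xi$, since its image in $D^b(\JV^-)$ is
$S[\xi]$. By \eqref{eq_length}, for deep $\xi$ and dominant $\mu$ we have
\begin{equation}\label{eq_deep}
S[\xi]\otimes J_{-\mu}\cong S[\xi+\mu]\quad\text{in }D^b(\JV^-).
\end{equation}
So $\Delta^{st}(\xi)$ is well defined. Finally, let $X$ be a bounded complex over
${}_J\SBim$ and let $\mu$ be dominant. Lemma \ref{Lem_Rouquier} and Proposition
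\ref{Prop_action}(2) give
\begin{equation}\label{eq_twist}
X\otimes J_{-\mu}\cong X(\mu)\quad\text{in }D^b(\JV^-)\text{ and in }D^b(\JV^{st}).
\end{equation}

\subsection{Proof of Theorem \ref{Thm_Hecke}}
\subsubsection{Embeddings into Soergel bimodules}
\begin{Lem}\label{Lem_embed}
Every $Y\in\JV^{st}$ with deep support admits an inflation $Y\to B$ in $\JV^{st}$
with $B\in{}_J\SBim$.
\end{Lem}
\begin{proof}
Let $\xi=\lambda^\circ\cdot y$ be in the support, so that $y$ is positive. Let
$B^\xi$ be the degree zero term of $\pi_J(\Rq_y)$. By Lemma \ref{Lem_Rouquier},
the map $S[\xi]\to B^\xi$ is split injective on layers for the orientation $st$.
Choose a split embedding $Y_{[\xi]}\to S[\xi]^{\oplus n}$. Since $B^\xi$ is
injective in $\JV^-$, the composite
$Y_{\geqslant\xi}\to Y_{[\xi]}\to(B^\xi)^{\oplus n}$ extends to $Y$. In
$\JV^{st}$, the extension is split injective on the layer at $\xi$. The sum of
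these maps over all $\xi$ is an inflation by Lemma \ref{Lem_exact}.
\end{proof}

\subsubsection{Vanishing of extensions}
\begin{Prop}\label{Prop_vanish}
We have $\Ext^j_{\JV^{st}}(B,B')=0$ for $B,B'\in{}_J\SBim$ and $j>0$.
\end{Prop}
\begin{proof}
Call a pair $(N,Y)$ of objects of $\JV^{st}$ \emph{acyclic} if
$$\Ext^j_{\JV^-}(N(\mu),Y(\mu))=0$$
for all $j>0$ and all sufficiently dominant $\mu$. This property is preserved by
translating both objects.

{\it Step 1}. The functor $\bullet\otimes J_{-\mu}$ is an autoequivalence of
$D^b(\JV^-)$, and $B'$ is injective in $\JV^-$. So $(B,B')$ is acyclic by
\eqref{eq_twist}. By \eqref{eq_deep} and \eqref{eq_twist}, the pair $(S[\xi],B')$
is acyclic for deep $\xi$. Hence $(N,B')$ is acyclic whenever $N$ has deep
support.

{\it Step 2}. We prove by induction on $j>0$ that $\Ext^j_{\JV^{st}}(N,Y)=0$ for
all acyclic pairs. A conflation in $\JV^{st}$ becomes a conflation in $\JV^-$
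after a translation. This settles the case $j=1$.

Let $j>1$ and $e\in\Ext^j_{\JV^{st}}(N,Y)$. By the Yoneda description, some
inflation $Y\to Y_1$ kills $e$. After a translation we may assume that $N$ and
$Y_1$ have deep supports. Lemma \ref{Lem_embed}, applied to $Y_1$, gives an
inflation $Y\to B''$ that kills $e$, with $B''\in{}_J\SBim$. The pairs $(N,Y)$ and
$(N,B'')$ are acyclic, hence so is $(N,B''/Y)$. The class $e$ comes from
$\Ext^{j-1}_{\JV^{st}}(N,B''/Y)$, which is zero by induction.
\end{proof}

\subsubsection{Completion of the proof}
\begin{proof}[Proof of Theorem \ref{Thm_Hecke}]
(1): The functor $\Psi$ is defined by Proposition \ref{Prop_action}(2), and it is
fully faithful by Proposition \ref{Prop_vanish}. By Lemma \ref{Lem_Rouquier}, it
takes $\Delta^-(\xi)$ to $S[\xi]$ for deep $\xi$. By \eqref{eq_twist}, we have
$\Psi(X\otimes J_\mu)\cong\Psi(X)(-\mu)$ for all $\mu\in\Lat$. So
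$\Psi(\Delta^{st}(\xi))\cong S[\xi]$ for all $\xi$. The bounded homotopy category
of a Karoubian category is Karoubian, so the essential image is a thick
subcategory. It contains all $S[\xi]$ and is therefore everything.

(2): Let $X\in\JH^{st,\leqslant0}$. Choose a dominant $\mu$ such that the terms of
$X(\mu)$ have deep supports. In $D^b(\JV^-)$, the layers of an object of
$\JH^{\leqslant0}$ have no positive cohomology. By \eqref{eq_twist}, this applies
to $X(\mu)$. Its layers for the two orientations agree, and they are twists of the
layers of $\Psi(X)$.

Conversely, suppose that the layers of $\Psi(X)$ have no positive cohomology. Each
of them is then homotopy equivalent to a bounded complex of projective modules in
degrees $\leqslant0$. So $X$ is obtained from the $\Delta^{st}(\xi)$ by
extensions, summands and $[1]$. Since
$\Delta^{st}(\xi)\otimes J_\mu\cong\Delta^{st}(\xi-\mu)$, it is enough to prove
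that $\Delta^{st}(\xi)\in\JH^{\leqslant0}$ for all $\xi$.

The object $\Delta^-(\xi)\otimes B_s$ is an extension of $\Delta^-(\xi)$ and
$\Delta^-(s\xi)$, in some order, as one sees in $\JV^-$. The complex $\Rq_s^{-1}$
lies in degrees $-1,0$. Hence $\bullet\otimes\Rq_s^{-1}$ preserves
$\JH^{\leqslant0}$, and so does $\bullet\otimes J_\mu$ for dominant $\mu$. The
claim follows from the definition of $\Delta^{st}(\xi)$.
\end{proof}

\section{Quantum category $\OCat$}
\subsection{Standardly filtered modules}
\subsubsection{The negative part}
The algebra $U^+$ has a PBW basis of divided powers \cite[41.1]{Lu}. By
\cite[8.29--8.30]{J}, the ordered monomials in the rescaled root vectors
$(v^{d_\beta}-v^{-d_\beta})F_\beta$ form the dual basis of $U^-$, up to units. By
the straightening relations of \cite{LS}, both $U^-$ and $\Nc$ are iterated Ore
extensions of $A$.

Let $S'$ be a Noetherian $R$-algebra. It follows that $U^-\otimes_AS'$ and
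$\Nc_{S'}=\Nc\otimes_AS'$ are Noetherian. They are domains if $S'$ is, and they
have finite global dimension if $S'$ does \cite[1.2.9, 7.5.3]{MR}. Objects of
$\OCat_{S'}$ are finitely generated over $\Nc_{S'}$, so $\OCat_{S'}$ is abelian.

\subsubsection{Verma flags}\label{SSS_flags}
Let $\OCat^\Delta_{S'}$ be the subcategory of objects that are projective over
$\Nc_{S'}$. For such an $M$, put $P_\lambda(M)=(S'\otimes_{\Nc_{S'}}M)_\lambda$.
These are projective $S'$-modules, and
$M\cong\Nc\otimes_A\bigoplus_\lambda P_\lambda(M)$ as a graded
$\Nc_{S'}$-module. Fix a total order on $\Lambda_0$ that refines the dominance
order. The submodules generated by the weights $\geqslant\lambda$ form a finite
functorial filtration of $M$, with subquotients
$\Delta_{S'}(\lambda)\otimes P_\lambda(M)$. A short complex in
$\OCat_{S'}^\Delta$ is exact if and only if all $P_\lambda$ take it to exact
sequences.

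\subsubsection{Resolutions}\label{SSS_resolutions}
Fix $\lambda_0\in\Lambda_0$. On the modules with weights $\leqslant\lambda_0$ in
the dominance order, the functor $M\mapsto M_\mu$ is represented by the induced
module
$$Q_\mu=\Nc_{S'}\otimes_A\bigoplus_{\mu+\nu\leqslant\lambda_0}U^+_\nu,$$
where the sum is viewed as a quotient of $U^+$. This module lies in
$\OCat_{S'}^\Delta$, and its formation commutes with base change. Taking the
largest quotient with weights $\leqslant\lambda_0$ is exact on
$\OCat^\Delta_{S'}$. It takes the module $Q_\mu$ for a larger bound to the module
$Q_\mu$ for $\lambda_0$. So the Ext groups in $\OCat_{S'}$ between objects of
$\OCat^\Delta_{S'}$ can be computed from resolutions by the $Q_\mu$, for any
$\lambda_0$ that bounds their weights.

If $S'$ has finite global dimension, then every object of $\OCat_{S'}$ has a
finite resolution by objects of $\OCat^\Delta_{S'}$. The latter class is closed
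under extensions and kernels of epimorphisms. Hence, by \cite[Section 12]{K},
\begin{equation}\label{eq_derived}
D^b(\OCat_{S'}^\Delta)\xrightarrow{\sim}D^b(\OCat_{S'}).
\end{equation}

\subsection{Whittaker coinvariants}
For $\nu=\sum\nu_i\alpha_i$ and $y\in U^-_{-\nu}$, put
$\psi(y)=(y,E_1^{(\nu_1)}\cdots E_r^{(\nu_r)})\in A$. The formula for the
coproduct of a divided power gives
\begin{equation}\label{eq_psi}
\begin{split}
\psi(yy')&=v^{b(\nu,\nu')}\psi(y)\psi(y'),\\
b(\nu,\nu')&=\sum_id_i\nu_i\nu'_i+\sum_{i<j}(\alpha_i,\alpha_j)\nu'_i\nu_j,
\end{split}
\end{equation}
where $y'\in U^-_{-\nu'}$. Moreover, $\psi((v^{d_i}-v^{-d_i})F_i)=-1$. So $\psi$
defines a graded algebra homomorphism from $U^-$ to a quantum torus, that is, to a
group algebra of $\Lambda_0$ over $A$ twisted by a bicharacter. In the same way,
$yK_\nu\mapsto\psi(y)$ defines a graded homomorphism from $\Nc$ to a quantum torus
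$\mathbb{T}$. For a graded module $M$, set
$$\Wh(M)=(\mathbb{T}\otimes_\Nc M)_0.$$
This functor is exact on $\OCat^\Delta_{S'}$. We have
$\Wh(\Delta_R(\lambda)\otimes_RN)=N$ for every $R$-module $N$. Here and below, $N$
need not be finitely generated, and homomorphisms of modules preserve the grading.

\subsection{Singular vectors}\label{SS_singular}
\subsubsection{Main result}
\begin{Thm}\label{Thm_singular}
Let $N$ be an $R$-module and let $\lambda,\mu\in\Lambda_0$. Consider the map
$$\Wh:\Hom(\Delta_R(\mu),\Delta_R(\lambda)\otimes_RN)\to N.$$
\begin{enumerate}
\item This map is injective.
\item Suppose that $N$ is a field over $R$ and that the source is nonzero. Then
$\mu$ is obtained from $\lambda$ by a sequence of reflections $s_H$ with $c_H=0$
in $N$.
\item Suppose that $\mu=s_H\lambda<\lambda$, and that all labels other than $c_H$
act invertibly on $N$. Then the image is the kernel of $c_H$ in $N$.
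\end{enumerate}
\end{Thm}

Twisting $R$ by $t_\lambda$, we may assume that $\lambda=0$. The module
$\Delta_R(0)$ and the labels are defined over
$R_0=A[x^\beta\mid\beta\in\Lambda_0]$, so we may work with $R_0$-modules. Let
$\widetilde R=A[z^\beta\mid\beta\in\Lambda_0]$, with $x^\beta=z^{2\beta}$. This is
a free $R_0$-module, so we can extend scalars to it whenever convenient. Over
$\widetilde R$ our module becomes the Verma module
$\M=(U^-\otimes_A\widetilde R)\eta$ for $U^{mix}$, with
$K_\beta\eta=v^{-(\rho,\beta)}z^\beta\eta$.

A vector is \emph{singular} if it is killed by all $E_j^{(n)}$ with $n>0$. For an
$\widetilde R$-module $N$, let $\Sing_\nu(N)$ be the set of singular vectors of
weight $-\nu$ in $\M\otimes N$. Up to a unit, the map in the theorem is
$\psi:\Sing_{-\mu}(N)\to N$, where $\psi(y\eta)=\psi(y)$.

\subsubsection{Restriction to a simple root}
Fix $i$. Write $E,F,K$ for $E_i,F_i,K_{\alpha_i}$, and put
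$$q=v^{d_i},\qquad z=z^{\alpha_i},\qquad \{a\}=a-a^{-1},\qquad f=\{q\}F.$$
Quantum factorials and binomials are taken with respect to $q$. In this section we
equip $U_q(\mathfrak{sl}_2)$ with the coproduct
$E\mapsto E\otimes K^{-1}+1\otimes E$, $F\mapsto F\otimes1+K\otimes F$. Its
adjoint action on $\mathbf{U}$ is given by
$$\operatorname{ad}(E)y=[E,y]K,\qquad D(y):=\operatorname{ad}(F)y=Fy-KyK^{-1}F.$$
Recall the commuting skew derivations $r_i,r'_i$ of $\mathbf{U}^-$, which satisfy
$[E,y]=(Kr_i(y)-r'_i(y)K^{-1})/\{q\}$ by \cite[6.17]{J}. Let
$V=U^-\cap\ker r_i$.

\begin{Lem}\label{Lem_V}
We have $U^-=\bigoplus_{n\geqslant0}Vf^n$. The adjoint action makes $V$ an
integrable module over the divided power form of $U_q(\mathfrak{sl}_2)$.
\end{Lem}
\begin{proof}
Over $\Q(v)$ this follows from \cite[38.1]{Lu}: we have
$\mathbf{U}^-=\bigoplus_n(\ker r_i)F^n$, and $\ker r_i$ is generated by the
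$D^n(F_j)$ with $j\neq i$. On these generators $D$ is nilpotent by the Serre
relations. It remains to check integrality.

The operators $r_i^n/(\{q\}^n[n]!)$ and $(r_i')^n/(\{q\}^n[n]!)$ are, up to units,
transposed to multiplication by $E^{(n)}$ on the two sides \cite[6.15]{J}. So they
preserve $U^-$. The first takes $\sum_{k\leqslant n}y_kf^k$, with
$y_k\in\ker r_i$, to a unit multiple of $y_n$. This gives the decomposition. The
second is $\pm\operatorname{ad}(E^{(n)})$ on $\ker r_i$.

Finally, consider the Verma module $\mathbf{U}^+w_0$ of lowest weight zero. By
\cite[6.14, 6.17]{J}, the transpose of $D$ is the action of $F$ on this module,
conjugated by the anti-automorphism of $\mathbf{U}^+$ that fixes all $E_j$. The
lattice $U^+w_0$ is stable under $F^{(n)}$. So $D^{(n)}=D^n/[n]!$ preserves $U^-$.
\end{proof}

The powers of $F$ form an Ore set in $\mathbf{U}$. We need two identities in the
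localization. Let $y\in V$ satisfy $KyK^{-1}=q^hy$. For $p\in\Z$, the quantum
binomial theorem gives
\begin{equation}\label{eq_fy}
f^py=\sum_{k\geqslant0}q^{(h-k)(p-k)}\prod_{j=0}^{k-1}\{q^{p-j}\}\;
D^{(k)}(y)f^{p-k}.
\end{equation}
For $n\in\Z$, the commutation formula for divided powers \cite[3.1.9]{Lu} gives
\begin{equation}\label{eq_Ef}
E^{(l)}f^n=\sum_{t=0}^l\qb{n}{t}f^{n-t}\prod_{j=0}^{t-1}\{Kq^{2t-n-l-j}\}\;
E^{(l-t)}.
\end{equation}
In particular, if $w$ is singular and $Kw=q^{-1}aw$, then
\begin{equation}\label{eq_Efw}
E^{(l)}f^nw=\qb{n}{l}\prod_{j=n-l+1}^n\{aq^{-j}\}\;f^{n-l}w.
\end{equation}
For a vector of weight $-\nu$ in $\M$ we have $a=zq^{-m}$, where
$m=\langle\nu,\alpha_i^\vee\rangle$.

\subsubsection{A non-integral simple root}
Let $N^{s_i}$ denote the module $N$ with the action of $\widetilde R$ twisted by
$s_i$.

\begin{Lem}\label{Lem_reflect}
Suppose that $\{zq^j\}$ acts invertibly on $N$ for all $j\in\Z$. Then, for every
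$\nu$, there is an injection $\Sing_\nu(N)\to\Sing_{s_i\nu}(N^{s_i})$ that
multiplies $\psi$ by a unit of $\widetilde R$.
\end{Lem}
\begin{proof}
{\it Step 1}. Put $\M_f=\bigoplus_{n\in\Z}(V\otimes_A\widetilde R)f^n\eta$. By
\eqref{eq_fy}, it is the union of the $f^{-n}\M$. By \eqref{eq_Ef}, it is stable
under $U^+$. The submodule $\M$ is a direct summand of it over $\widetilde R$.
Define $\M'\subset\M'_f$ in the same way, starting from a vector $\eta'$ with
$K_\beta\eta'=v^{-(\rho,\beta)}z^{s_i\beta}\eta'$. Then
$\M'\otimes N=\M\otimes N^{s_i}$.

With $y$ as in \eqref{eq_fy}, define an $\widetilde R$-linear map
$\Theta:\M_f\to\M'_f$ by
$$\Theta(yf^n\eta)=\sum_{k\geqslant0}(zq^{-k})^{h-k}
\prod_{j=0}^{k-1}\{zq^{-j}\}\;D^{(k)}(y)f^{n-k}\eta'.$$
It is bijective, because the coefficient for $k=0$ is a unit and $D$ is locally
nilpotent on $V$. Specialize $z=q^p$ with $p>0$. Then $f^p\eta$ is singular, and
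$\eta'\mapsto f^p\eta$ identifies $\M'_f$ with $\M_f$. By \eqref{eq_fy}, this
turns $\Theta$ into multiplication by $f^p$.

{\it Step 2}. Let $m=\langle\nu,\alpha_i^\vee\rangle$. For $w\in\M_f$ of weight
$-\nu$, put $\sigma(w)=f^{-m}\Theta(w)$. This vector has weight $-s_i\nu$. We
claim that, for $l>0$ and $i'\neq i$,
\begin{align*}
E_{i'}^{(l)}\sigma(w)&=f^{-m}\Theta(E_{i'}^{(l)}w),\\
E^{(l)}\sigma(w)&=\sum_{t=0}^{l-1}\qb{l-1}{t}\prod_{j=0}^{t-1}\{zq^{-m-j}\}\;
f^{-m-t}\Theta(E^{(l-t)}w),\\
\psi(\sigma(w))&=\pm v^ez^k\psi(w).
\end{align*}
Here $\psi$ is extended to the localization by means of the quantum torus. The
sign and the integers $e,k$ depend only on $\nu$ and $i$.

These are identities between Laurent polynomials in $z$. So it is enough to check
them for $z=q^p$ and all $p>0$, when $\sigma(w)=f^{p-m}w$. The first is then
clear. The second is \eqref{eq_Ef} with $n=p-m$, since $Kw=q^{n-1}w$ and
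$$\qb{n}{t}\prod_{j=0}^{t-1}\{q^{l-1-j}\}=\qb{l-1}{t}\prod_{j=0}^{t-1}\{q^{n-j}\}.$$
For the third, note that $\sigma(y\eta)=f^{p-m}yf^{-p}\eta'$. By \eqref{eq_psi},
conjugation by $f$ multiplies $\psi(y)$ by $q^k$, where
$k=(b(\alpha_i,\nu)-b(\nu,\alpha_i))/d_i$ is an integer.

{\it Step 3}. Let $w\in\Sing_\nu(N)$. By Step 2, the vector
$w'=\sigma(w)\in\M'_f\otimes N$ is singular. For large $n$ we have
$f^nw'\in\M'\otimes N$. By \eqref{eq_Efw},
$$E^{(n)}f^nw'=\prod_{j=1}^n\{z^{-1}q^{m-j}\}\,w'.$$
The product acts invertibly on $N$, so $w'\in\M'\otimes N$.
\end{proof}

\subsubsection{An integral simple root}
\begin{Lem}\label{Lem_divide}
Let $\K$ be a field over $\widetilde R$. Suppose that $z=q^p$ in $\K$ for some
$p\geqslant1$, and that $z^2\neq q^{2j}$ for $0<j<p$. If
$\langle\nu,\alpha_i^\vee\rangle\geqslant p$, then
$\Sing_\nu(\K)\subset(U^-\otimes\K)f^p\eta$.
\end{Lem}
\begin{proof}
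The vector $f^p\eta$ is singular. By Lemma \ref{Lem_V}, the quotient of
$\M\otimes\K$ by $(U^-\otimes\K)f^p\eta$ is $V\otimes_AL$, where $L$ has the basis
$f^n\eta$, $0\leqslant n<p$. The operators $E^{(l)}$ act on this tensor product
through the coproduct.

Put $e_n=f^n\eta/\prod_{j=1}^n\{zq^{-j}\}$. Then $Ke_n=q^{p-1-2n}e_n$, and
$E^{(l)}e_n=\qb{n}{l}e_{n-l}$ by \eqref{eq_Efw}. These are the formulas for the
dual Weyl module of highest weight $p-1$. So the action of the $E^{(l)}$ on
$V\otimes L$ extends to an integrable action of the divided power form of
$U_q(\mathfrak{sl}_2)$.

In an integrable module, a nonzero weight vector killed by all $E^{(l)}$ has
nonnegative weight. The image of an element of $\Sing_\nu(\K)$ has weight
$p-1-\langle\nu,\alpha_i^\vee\rangle<0$. So this image is zero.
\end{proof}

\subsubsection{Proof of Theorem \ref{Thm_singular}}
\begin{proof}
{\it Step 1}. Let $\phi:R_0\to\K$ be a homomorphism to a finite field. Let $w$ be
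a nonzero singular vector of weight $-\nu\neq0$ for $\phi$. Choose $i$ with
$m=\langle\nu,\alpha_i^\vee\rangle>0$. We claim that, after enlarging $\K$, there
is a nonzero singular vector $w'$ such that $\psi(w')\in\K^\times\psi(w)$ and one
of the following holds.
\begin{itemize}
\item[(i)] The vector $w'$ has weight $-s_i\nu$ and belongs to the point
$\phi\circ s_i$.
\item[(ii)] We have $\phi(x^{\alpha_i})=q^{2p}$ for some
$1\leqslant p\leqslant m$. The vector $w'$ has weight $-\nu+p\alpha_i$ and belongs
to the point $\phi\circ t_{-p\alpha_i}$.
\end{itemize}
If $\phi(x^{\alpha_i})\notin q^{2\Z}$, then Lemma \ref{Lem_reflect} gives (i).
Otherwise, since $q$ has finite order in $\K$, there is a least $p\geqslant1$ with
$\phi(x^{\alpha_i})=q^{2p}$. Extend $\phi$ to $\widetilde R$ so that $z=q^p$. The
vector $f^p\eta$ generates a copy of the Verma module for the point
$\phi\circ t_{-p\alpha_i}$, and this point equals $\phi\circ s_i$ on $R_0$.

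If $m\geqslant p$, then $w$ lies in this submodule by Lemma \ref{Lem_divide}, and
we get (ii). If $m<p$, then $f^{p-m}w$ is nonzero, and it is singular by
\eqref{eq_Efw}. Since
$\langle\nu+(p-m)\alpha_i,\alpha_i^\vee\rangle=2p-m\geqslant p$, it lies in the
same submodule, and we get (i). In both cases the claim about $\psi$ follows from
\eqref{eq_psi}.

{\it Step 2}. In (i) and (ii) the height of $\nu$ decreases. By induction, $\psi$
is injective on singular vectors over every finite field. Now consider the map of
finite free $R_0$-modules formed by $\psi$ and all $E_j^{(l)}$ on the weight space
$-\nu$. The closed points of $\Spec R_0$ have finite residue fields, so this map
is injective over each of them. Hence it is split injective, and it stays
injective after tensoring with any $N$. This proves (1).

{\it Step 3}. Let $Z_\nu\subset\Spec R_0$ be the closed set of points that admit a
nonzero singular vector of weight $-\nu$. By Step 1, every closed point $\phi$ of
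$Z_\nu$ satisfies one of finitely many closed conditions: either
$\phi\circ s_i\in Z_{s_i\nu}$, or $\phi(c_{H_{\alpha_i,-p}})=0$ and
$\phi\circ t_{-p\alpha_i}\in Z_{\nu-p\alpha_i}$ for some
$1\leqslant p\leqslant m$. Closed points are dense in $Z_\nu$, so the same is true
of all its points.

Say that two weights are $\phi$-linked if they are related as in (2). By (L2),
$\xi$ and $\xi'$ are $(\phi\circ y)$-linked if and only if $y(\xi)$ and $y(\xi')$
are $\phi$-linked. The reflection in $H_{\alpha_i,-p}$ takes $0$ to $-p\alpha_i$.
So, by induction on the height, $0$ and $-\nu$ are $\phi$-linked for all
$\phi\in Z_\nu$. This proves (2).

{\it Step 4}. In (3) we have $H=H_{\beta,-n}$ and $\mu=-n\beta$ with $n>0$. We use
induction on the height of $\beta$. Let $\beta=\alpha_i$. The weight space is
spanned by $f^n\eta$, and $\psi(f^n)$ is a unit. For $l>0$, the product in
\eqref{eq_Efw} contains $\{zq^{-n}\}$, which is a unit multiple of $c_H$. For
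$l=n$, all other factors act invertibly on $N$. This gives (3).

If $\beta$ is not simple, choose $i$ with
$\langle\beta,\alpha_i^\vee\rangle>0$. The labels of the hyperplanes
$H_{\alpha_i,j}$ act invertibly on $N$ and on $N^{s_i}$. By Lemma
\ref{Lem_reflect}, applied in both directions, $\psi$ has the same image on
$\Sing_{n\beta}(N)$ and on $\Sing_{ns_i\beta}(N^{s_i})$. We conclude by induction
and (L2).
\end{proof}

\subsection{The image of Whittaker coinvariants}
We return to $S$ as in (U) or (B). The next theorem and its proof combine ideas
from \cite[Section 3]{Lo} and \cite{F1}.

\begin{Thm}\label{Thm_Wh}
The functor $\Wh$ gives an equivalence of exact categories
$\OCat^\Delta_S\xrightarrow{\sim}\V^{st}(\Lambda_0)$, under which $P_\lambda$
corresponds to the layer at $\lambda$.
\end{Thm}
\begin{proof}
{\it Step 1}. By Theorem \ref{Thm_singular}(2), the module $\Delta_\F(\lambda)$
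has no nonzero singular vectors below the top. So the natural $U^+$-linear map
from it to the graded dual of $U^+\otimes_A\F$ is injective. It is bijective,
since the weight spaces have equal dimensions. Thus $\Delta_\F(\lambda)$ is
injective as a graded $U^+\otimes_A\F$-module. In an extension of Verma modules
over $\F$, the highest vector of the quotient therefore lifts to a singular
vector, and the extension splits. There are also no nonzero maps between distinct
Verma modules over $\F$.

Hence, for $M\in\OCat^\Delta_S$, the module $M\otimes\F$ is canonically a direct
sum of isotypic components. This makes $\Wh(M)$ a lattice. By Section
\ref{SSS_flags}, its layers are the $P_\lambda(M)$.

{\it Step 2}. Let $M,M'\in\OCat_S^\Delta$ and let $N$ be an $S$-module. The map
$$\Hom(M,M'\otimes_SN)\to\Hom_S(\Wh(M),\Wh(M')\otimes_SN)$$
is injective. Indeed, both sides are left exact in $M$ and in $M'$, so this
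reduces to Theorem \ref{Thm_singular}(1). Applying it to a quotient $N'/N$, we
obtain the following.
\begin{itemize}
\item[(*)] Let $N\subset N'$ and $g:M\to M'\otimes N'$. If $\Wh(g)$ takes values
in $\Wh(M')\otimes N$, then $g$ takes values in $M'\otimes N$.
\end{itemize}
By Step 1, a map of lattices $\Wh(M)\to\Wh(M')$ comes from a map
$M\to M'\otimes\F$. Applying (*) to $S\subset\F$, we see that $\Wh$ is fully
faithful. The same argument works over each localization $S_\p$.

{\it Step 3}. We determine the image by induction on the size of the support. Let
$M'\in\OCat_S^\Delta$ be such that $L'=\Wh(M')$ is admissible. Let $\lambda$ be
greater, in our total order, than all elements of the support of $L'$. Let $P$ be
a finitely generated projective $S$-module, and put $P_\F=P\otimes\F$.

An extension of $M'$ by $\Delta_S(\lambda)\otimes P$ splits uniquely over $\F$.
So such extensions correspond to maps $M'\to\Delta_S(\lambda)\otimes P_\F/P$.
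Similarly, a lattice with top layer $P$ at $\lambda$ and quotient $L'$ has the
form
$$L_g=\{(a,l)\in P_\F\oplus L'\mid a\equiv g(l)\bmod P\}$$
for a unique map $g:L'\to P_\F/P$. These descriptions are compatible with $\Wh$.
So we must show that $L_g$ is admissible if and only if $g$ is in the image of
$\Wh$.

We have $P_\F/P\subset\bigoplus_\p P_\F/P_\p$, where $\p$ runs over the height one
primes. By (*), the map $g$ is in the image of $\Wh$ if and only if each component
$g_\p:L'_\p\to P_\F/P_\p$ is. So we can consider one prime at a time.

{\it Step 4}. Let $\Omega$ consist of $\lambda$ and the support of $L'$. The
lattice $L_g$ is admissible at $\p$ if and only if $g_\p(ul)=u_\lambda g_\p(l)$
for all $u\in\Zc(\Omega)_\p$ and $l\in L'_\p$. If no $\p$-edge in $\Omega$
contains $\lambda$, this says that $g_\p=0$. If $\{\mu,\lambda\}$ is a $\p$-edge
with label $c_H$, then $L'_\p$ has a direct summand $L^\mu$ that accounts for its
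component at $\mu$. The condition says that $g_\p$ factors through the projection
to $L^\mu$ and that $c_Hg_\p=0$.

On the other side, $\F/S_\p$ is a union of modules of finite length. By Theorem
\ref{Thm_singular}(2), for $\mu'\neq\lambda$ we have
$\Hom(\Delta_S(\mu'),\Delta_S(\lambda)\otimes\F/S_\p)=0$ unless $\{\mu',\lambda\}$
is a $\p$-edge. This settles the first case. In the second case, full faithfulness
over $S_\p$ shows that $M'_\p$ is the direct sum of
$\Delta_{S_\p}(\mu)\otimes L^\mu$ and a module filtered by other Verma modules.
The second summand has no nonzero maps to
$\Delta_S(\lambda)\otimes P_\F/P_\p$. By (L1) and Theorem \ref{Thm_singular}(3),
the first gives exactly the maps $L^\mu\to P_\F/P_\p$ killed by $c_H$. So the two
conditions on $g_\p$ agree.

Thus $\Wh$ is an equivalence onto $\V^{st}(\Lambda_0)$. Exact sequences are
detected by layers on both sides, so it is an equivalence of exact categories.
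\end{proof}

\section{Main equivalence theorems}
\subsection{Proof of Theorem \ref{Thm_main}}
\begin{proof}
{\it Step 1}. No edge joins different $\WW$-orbits, so
$\V^{st}(\Lambda_0)=\bigoplus_\Xi\V^{st}(\Xi)$. By Theorem \ref{Thm_Wh}, the
category $\OCat_S^\Delta$ decomposes in the same way. In particular, the modules
$Q_\mu$ decompose. For a fixed bound $\lambda_0$, homomorphisms between them
commute with base change. Every object of $\OCat_{S'}$ has a presentation by their
base changes, for a suitable bound. Hence
$\OCat_{S'}=\bigoplus_\Xi\OCat_{S'}^\Xi$ for every Noetherian $S$-algebra $S'$.

Theorems \ref{Thm_Hecke} and \ref{Thm_Wh}, together with \eqref{eq_derived}, now
give (1):
$$\JH\xrightarrow{\sim}D^b(\JV^{st})\xrightarrow{\sim}D^b(\OCat^\Xi_S).$$

{\it Step 2}. A bounded complex $M$ over $\OCat^\Delta_S$ has no positive
cohomology if and only if the same holds for all $P_\lambda(M)$. One implication
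follows from the filtration in Section \ref{SSS_flags}. The other holds because
$\bigoplus_\lambda P_\lambda(M)=S\otimes^L_{\Nc_S}M$. So (2) follows from Theorem
\ref{Thm_Hecke}(2).

{\it Step 3}. Let $T_B\in\OCat_S^\Delta$ correspond to $B\in{}_J\SBim$. Given $B$
and $B'$, resolve $T_B$ by sums of modules $Q_\mu$ and apply
$\Hom(\bullet,T_{B'})$. We obtain a complex $C$ of projective $S$-modules in
nonnegative degrees. By Section \ref{SSS_resolutions} and flatness over $S$, the
complex $S'\otimes_SC$ computes the Ext groups between $S'\otimes T_B$ and
$S'\otimes T_{B'}$.

By (1), the only cohomology of $C$ is $\Hom(B,B')$, in degree zero. The modules of
cycles are therefore syzygies of arbitrarily high order. They are projective,
since $S$ has finite global dimension. So $C$ is homotopy equivalent to
$\Hom(B,B')$. It follows that $B\mapsto S'\otimes T_B$ induces a fully faithful
functor $K^b({}_J\SBim_{S'})\to D^b(\OCat^\Xi_{S'})$. It takes $\Delta^{st}(\xi)$
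to $\Delta_{S'}(\xi)$, and its image is thick. By \eqref{eq_derived}, it is an
equivalence. This proves (3).
\end{proof}

Corollary \ref{Cor_blocks} follows from (2), because $\OCat^\Xi_\kf$ consists of
the objects of $\OCat^\Xi_S$ killed by the maximal ideal.

\subsection{Comparison with additive bimodules}\label{SS_additive}
\subsubsection{Abe's category}
Abe's construction \cite{A1,A2} keeps the generic decomposition as a part of the
data, so it does not require a faithful action. Let $S^\circ$ be a complete local
domain with residue field $\kf$ and an action of $\WW$. Suppose that for each
simple $s$ there is $\delta$ such that $\delta-s\delta$ is nonzero and divides all
$a-sa$. The rules of Section \ref{S_Hecke} make
$$S^\circ[\lambda^\circ]\otimes B_{s_1}\otimes\cdots\otimes B_{s_k}$$
a lattice over $S^\circ$. Take direct sums and summands of such lattices, and
tensor the modules of lattice maps with $\kf$. Denote the resulting category by
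${}_J\SMod(S^\circ)$. For $S^\circ=S$ it is ${}_J\SBim_\kf$.

For a realization $\mathsf{V}$ with nonzero simple roots and coroots, as in
\cite{A1}, we take $S^\circ$ to be the completed symmetric algebra of
$\mathsf{V}$. This gives ${}_J\SMod(\mathsf{V})$. The objects $\Delta^-(\xi)$ and
$\Delta^{st}(\xi)$ are defined by the same products of Rouquier complexes as
before.

\subsubsection{Very good characteristic}
\begin{proof}[Proof of Theorem \ref{Thm_additive}(1)]
{\it Step 1}. Put $\bar S=S/(v-\epsilon)$. The labels are nonzero in $\bar S$.
The projections to the generic components of an admissible lattice are defined
once the labels are inverted. So such a lattice specializes to a lattice over
$\bar S$.

We claim that homomorphisms between Bott-Samelson lattices commute with this
specialization. By adjunction, it is enough to consider
$\Hom(B,S[\lambda^\circ])$. Over either ring this is the dual of the bottom layer
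of the Bruhat flag of $B$, and the flag specializes because its layers are
projective. Hence ${}_J\SMod(S)\cong{}_J\SMod(\bar S)$, compatibly with Rouquier
complexes.

{\it Step 2}. The group $\WW$ permutes the elements
$y^\nu=x^\nu/\chi(\nu)\in\bar S$ through linear parts. Let $\nu_j$ be the weights
of the following representation of $\g$: the sum of the natural representations of
the classical summands and the adjoint representations of the exceptional ones.
Let $\Lambda^*$ be the coroot lattice. The map
$$\kf\otimes\Lambda^*\to\bar S,\qquad
h\mapsto\sum_j\langle\nu_j,h\rangle(y^{\nu_j}-1),$$
is equivariant. Modulo the square of the maximal ideal it is the trace form
$\kf\otimes\Lambda^*\to\kf\otimes\Lambda$.

The determinant of this form is $n$ for $\mathfrak{sl}_n$ and a power of $2$ for
the other classical types. For the exceptional types its prime divisors are $2$
and $3$, and also $5$ for $E_8$. So the form is nondegenerate under our
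hypothesis. Therefore $\bar S$ is equivariantly isomorphic to the completed
symmetric algebra of $\kf\otimes\Lambda$. It remains to apply Theorem
\ref{Thm_main}(3) with $S'=\kf$.
\end{proof}

\subsubsection{A counterexample}
\begin{proof}[Proof of Theorem \ref{Thm_additive}(2)]
{\it Step 1}. Write $\alpha_1=e_1-e_2$, $\alpha_2=e_2-e_3$, $\alpha_3=2e_3$. Let
$d\geqslant5$ be the order of $\epsilon$, and let
$\chi(\nu)=\epsilon^{(2\rho,\nu)}$. Then $\Hyp$ consists of the hyperplanes
$\langle\xi+\rho,\beta^\vee\rangle\in d\Z$. Let $\alc$ be the antidominant alcove
with vertex $-\rho$, and let $s_1,s_2,s_3$ be the simple reflections that fix
$-\rho$. The weight $\lambda^\circ=-\rho-2(e_1+e_2+e_3)$ lies in $\Lambda_0$ and
in the closure of $\alc$. Its stabilizer is generated by $s_1$ and $s_2$.

In each of the categories ${}_J\SMod(S^\circ)$ under consideration, take
$$B=S^\circ[\lambda^\circ]\otimes B_{s_3}\otimes B_{s_2}\otimes B_{s_1}.$$
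Use the triangle $\Rq_s\to B_s\to S^\circ$ for each factor. It shows that $B$ is
an iterated extension of the objects $\Delta^-(\lambda^\circ\cdot w)$ for
$w=1,s_3,s_3s_2,s_3s_2s_1$, with multiplicities $4,2,1,1$. These $w$ are positive,
so $\Delta^-(\lambda^\circ\cdot w)=\Delta^{st}(\lambda^\circ\cdot w)$ by
\eqref{eq_length}. These complexes lie in nonnegative degrees, so they have no
nonzero maps to $B[1]$.

Hence an equivalence as in the theorem takes $B$ to a module $T$ that is filtered
by the four corresponding Verma modules, with these multiplicities, and that has
no $\Ext^1$ from any of them. In other words, $T$ is a tilting object for this set
of four standard objects. Such an object is determined by its multiplicities
\cite{DR}. By Theorem \ref{Thm_main}(3), an equivalence exists for $S^\circ=S$. If
one existed for $\mathsf{V}$ too, then $S^\circ[\lambda^\circ]$ would occur as a
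direct summand of $B$ equally often in the two categories.

{\it Step 2}. The number of such summands is the rank over $\kf$ of the natural
map from the largest sublattice of $B$ supported at $\lambda^\circ$ to the largest
such quotient. For $S^\circ[\lambda^\circ]\otimes B_{s_3}$, both have rank one,
and the map is multiplication by $c=\delta-s_3\delta$, up to a unit. The
reflections $s_1,s_2$ fix $\lambda^\circ$. So for $B$ we get the rank of left
multiplication by $c$ on
$$C=B_{s_2}\otimes_{S^\circ}B_{s_1}\otimes_{S^\circ}\kf.$$

Let $S^\circ=S$, and put $y_j=x^{e_j}v^{-2(\rho,e_j)}$. The reflections $s_1,s_2$
permute the $y_j$. Let $t$ be the element $y_3-1$ in the leftmost copy of $S$, and
let $u$ be the element $y_2-1$ in the middle copy. Then
$$C=\kf[t,u]/(u^2,\ t^2-tu).$$
Up to a unit, $c=y_3^2-1=t^2=tu$, since the characteristic is $2$. Multiplication
by this element has rank $1$.

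Now consider $\mathsf{V}$. The Cartan matrix of type $A_2$ is invertible in $\kf$.
So $\mathsf{V}$ is the direct sum of the span of $\alpha_1,\alpha_2$ and the
invariants of $s_1,s_2$. We get the same algebra $C$, with $t$ and $u$ now linear
forms. We have $c=\alpha_3$ up to a scalar, and
$\langle\alpha_3,\alpha_1^\vee\rangle=0$. So $c$ acts as
$\langle\alpha_3,\alpha_2^\vee\rangle t$. This has rank $0$ for one of the two
Cartan matrices and rank $2$ for the other. Neither rank is $1$, which finishes
the proof.
\end{proof}

\subsection{Remarks}
\begin{Rem}
In case (B), the summands $\OCat^\Xi_\kf$ are indecomposable. Indeed, take an edge
with label $c_H$ and a height one prime $\p$ containing $c_H$. By Theorem
\ref{Thm_singular}(3), there is a nonzero map between the two Verma modules over
the residue field of $\p$. By semicontinuity, there is one over $\kf$.
\end{Rem}

\begin{Rem}
Theorem \ref{Thm_main} has no restrictions on the characteristic. Theorem
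\ref{Thm_additive} does not classify the blocks that admit an additive description
when the characteristic is not very good, and we leave this question open.
\end{Rem}

\end{document}
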